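\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\HH{\mathbb H}\def\TT{\mathbb T}
\def\cE{\mathcal E}\def\cU{\mathcal U}\def\cD{\mathcal D}\def\cG{\mathcal G}
\def\rn{\mathrm n}\def\rf{\mathrm f}

\title{Sharp Long Time Decay for Photoemission from a Sommerfeld Model Metal by an Arbitrary Smooth Oscillating Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the equation $i\partial_t\psi=-\frac12\partial_x^2\psi+\Theta(x)(U-x\cE(t))\psi$, which models the emission of electrons from a metal by an oscillating field. For $\cE=E\cos\omega t$, Costin, Costin, Jauslin and Lebowitz showed that the probability of finding the electron in a bounded set is $O(t^{-1})$ for a dense set of initial states, and conjectured that it is $O(t^{-3})$. We prove this conjecture for every smooth periodic field of zero mean and every initial state with $x\psi(x,0)\in L^1$. No smallness, analyticity or nonresonance condition is needed. The exponent and the weight are optimal for every field. An incoming beam converges to the periodic state of Faisal, Kami\'nski and Saczuk at the rate $t^{-3/2}$, unless its energy is at a multiphoton threshold. The main step is to exclude Floquet bound states and threshold resonances. We show that such a state would force the field to be analytic, then to continue with polynomial growth to a complex half-plane, and so to vanish.
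\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Physical setting}

In the Sommerfeld model, a metal fills the half-line $x<0$ and a potential step of height $U$ confines its otherwise free electrons. With an electric field $\cE(t)$ outside the metal, and in units $\hbar=m=e=1$, an electron obeys
\begin{equation}\label{S}
i\partial_t\psi=-\tfrac12\partial_x^2\psi+\Theta(x)\bigl(U-x\cE(t)\bigr)\psi ,
\end{equation}
where $\Theta$ is the Heaviside function. A constant field gives the tunneling problem of Fowler and Nordheim \cite{FN}. A periodic field describes a laser, which may be monochromatic, $\cE=E\cos\omega t$, or may consist of several harmonics or of a train of pulses.

Faisal, Kami\'nski and Saczuk \cite{FKS} computed the emitted current by assuming that a beam $e^{ikx}$ arriving from the metal produces a time-periodic state. To justify this, one must know that the field cannot trap an electron near the surface. To know when the periodic state is reached, one needs the rate at which transients disappear.

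\subsection{Mathematical setting}

The closest earlier work is that of Costin, Costin, Jauslin and Lebowitz \cite{CCJL}, who treat $\cE=E\cos\omega t$. They obtain $\int_A|\psi|^2dx=O(t^{-1})$ for compact $A$ and a dense set of initial states. They also obtain convergence of a beam to the periodic state at the rate $t^{-1/2}$, with two families of parameters left aside. They conjecture that the true local decay is $O(t^{-3})$, and they expect their results to hold for general periodic fields. The rate $t^{-3/2}$ for a beam had been announced, with numerical support, in \cite{CCJL0}.

For static potentials on the line with no zero-energy resonance, weighted $t^{-3/2}$ estimates are due to Schlag and to Goldberg, see \cite{Go}. For time-periodic short range potentials in $\RR^3$, Galtbayar, Jensen and Yajima \cite{GJY} obtain $t^{-3/2}$ decay when the Floquet Hamiltonian has no eigenvalues or threshold resonances. The difficulty, in a given model, is to exclude these. Periodic forcing can produce bound states \cite{CCLR}. For a $\delta$-well in a dipole field, Costin, Lebowitz and Stucchio \cite{CLS} excluded bound states when the field is a trigonometric polynomial. Their argument, like the transseries argument of \cite{CCJL}, starts from the explicit behavior of the field at complex times. A general smooth field has no continuation to complex times.

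We exclude bound states and threshold resonances of \eqref{S} for all smooth periodic fields of zero mean, and deduce the sharp decay. The proofs do not use the results of \cite{CCJL}.

\section{Main Results}

Throughout, $\cE$ is real, $C^\infty$, periodic and of zero mean, $U\in\RR$, and $U,\cE$ are not both zero. Rescaling $x$ and $t$, we take the period to be $2\pi$. Let $q$ be a real periodic solution of $q''=-\cE$, and put
\[
\theta(t)=-\int_0^t\bigl(U+\tfrac12q'^2\bigr),\qquad \tilde U=U+\frac1{4\pi}\int_0^{2\pi}q'^2 .
\]
For $\cE=E\cos t$ we have $\tilde U=U+E^2/4$. The points of $\ZZ\cup(\tilde U+\ZZ)$ are called \emph{thresholds}. We write $A=[-R,R]$ with $R>0$ arbitrary, and
\[
\|f\|_{1,1}=\int(1+|x|)|f|\,dx,\qquad \mathcal X=\{f\in L^2(\RR):\|f\|_{1,1}<\infty\}.
\]
The unitary propagator of \eqref{S} is $\cU(t,s)$, see \S\ref{s:eq}.

\begin{Theorem}[Long Time Behavior]\label{T1}
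Let $\psi(\cdot,t)=\cU(t,0)f$.
\begin{enumerate}
\item[(i)] For $f\in\mathcal X$ and $t\ge1$,
\begin{equation}\label{decay}
\sup_{x\in A}|\psi(x,t)|\le C_A\,t^{-3/2}\|f\|_{1,1}.
\end{equation}
In particular $\int_A|\psi|^2dx=O(t^{-3})$.
\item[(ii)] For $f\in\mathcal X$ there are continuous functions $\Phi_0,\Phi_1$, $2\pi$-periodic in $t$, with $\Phi_1=0$ if $\tilde U\in\ZZ$, such that, uniformly on $A$,
\[
\psi(x,t)=t^{-3/2}\bigl(\Phi_0(x,t)+e^{-i\tilde Ut}\Phi_1(x,t)\bigr)+o(t^{-3/2}).
\]
\item[(iii)] For all $f$ outside a proper closed subspace of $(\mathcal X,\|\cdot\|_{1,1})$, we have $\limsup_{t\to\infty}t^3\int_A|\psi|^2dx>0$. The weight $1+|x|$ in \eqref{decay} cannot be replaced by one that is $o(|x|)$.
\item[(iv)] The spectrum of $\cU(2\pi,0)$ is purely absolutely continuous, and $\int_A|\psi|^2dx\to0$ for every $f\in L^2$.
\end{enumerate}
\end{Theorem}

The Volkov transformation
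\begin{equation}\label{W}
(WG)(x,t)=e^{i\theta(t)-iq'(t)x}\,G(x+q(t),t)
\end{equation}
maps solutions of the free equation $iG_t=-\frac12G_{\xi\xi}$ in $\xi>q(t)$ to solutions of \eqref{S} in $x>0$.

A \emph{Floquet solution} of quasienergy $\sigma\in\RR$ is a solution $w$ of \eqref{S} on $\RR^2$, all of whose $t$-derivatives are continuous, with $w(x,t+2\pi)=e^{-2\pi i\sigma}w(x,t)$. By the equation, $w$ is $C^1$ in $x$ and is smooth on each of the sets $\pm x\ge0$. Let $k_n=\sqrt{2(\sigma+n)}$ and $p_n=\sqrt{2(\sigma+n-\tilde U)}$, with roots taken in the closed first quadrant. We call a function $w$ \emph{outgoing} if its Fourier series in $t$ has the form
\begin{equation}\label{out}
\begin{aligned}
w&=\sum_{n\in\ZZ}c_ne^{-ik_nx-ik_n^2t/2}&&\text{for }x\text{ near }-\infty,\\
W^{-1}w&=\sum_{n\in\ZZ}d_ne^{ip_n\xi-ip_n^2t/2}&&\text{for }\xi\text{ near }+\infty.
\end{aligned}
\end{equation}
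At a threshold this allows a mode that is constant in space.

\begin{Theorem}[Wave Initial Condition]\label{T2}
Let $k>0$. There is exactly one Floquet solution $\Phi$ of quasienergy $k^2/2$ such that $\Phi-\Theta(-x)e^{ikx-ik^2t/2}$ is outgoing. Let $\psi$ solve \eqref{S} with
\[
\psi(x,0)=\Theta(-x)(e^{ikx}+\rho e^{-ikx})+f(x),\qquad\rho\in\CC,\ f\in\mathcal X .
\]
Then $\sup_A|\psi-\Phi|$ is $O(t^{-3/2})$ if $k^2/2$ is not a threshold, and $O(t^{-1/2})$ if it is.
\end{Theorem}

Here $\psi$ is the solution for which $\psi-\Theta(-x)(e^{ikx}+\rho e^{-ikx})e^{-ik^2t/2}$ is continuous in $t$ with values in $L^2$. These initial conditions include the stationary state of the field-free step used in \cite{CCJL}.

\begin{Theorem}[No Bound States or Threshold Resonances]\label{T3}
For every $\sigma\in\RR$, the only outgoing Floquet solution is $0$.
\end{Theorem}

\begin{Remark}
The exception in Theorem \ref{T2} is needed. Take $\cE=0$, $U=k^2/2$ and $\rho=f=0$. With $\kappa=\sqrt{2\sigma}$ and $p=\sqrt{2(\sigma-U)}$, solving the Laplace transformed equation gives
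\[
\int_0^\infty e^{i\sigma t}\psi(0,t)\,dt=\frac{2i}{(\kappa-k)(\kappa+p)}=\frac{4i}{p^2}-\frac{4i}{kp}+O(1)\qquad(p\to0).
\]
The first term is the transform of $\Phi(0,t)$. The second rules out any rate $t^{-1/2-\epsilon}$.
\end{Remark}

\begin{Remark}
Theorem \ref{T1} has no exceptional parameters; the case $\tilde U\in\ZZ$ is included. We do not treat fields with a constant component, or fields that are not $C^\infty$.
\end{Remark}

\subsection{Outline of the Mathematical Approach}

In \S\ref{s:int} we derive a Volterra equation for $(\psi,\partial_x\psi)$ at $x=0$ and apply a discrete Laplace transform. This follows the strategy of \cite{CLS,CCJL}. We use both traces, so that the leading singularities of the two sides cancel, as in the classical treatment of transmission problems \cite{KR}. The transform continues meromorphically, with square root branch points at the thresholds. A pole on the real axis would produce an outgoing Floquet solution. If there is none, the worst singularity is $\sqrt{\sigma-\sigma_0}$, which gives $t^{-3/2}$.

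Theorem \ref{T3} is proved in \S\ref{s:abs}. An outgoing solution carries no current, so on each side it contains only negative energies and continues to $\Im t>0$. We read the two matching conditions at $x=0$ as an overdetermined system for the \emph{unknown} $q$. This system forces $q$ to be analytic wherever the solution does not vanish to infinite order, in the spirit of Williams' theorem on the Pompeiu problem \cite{Wi}. Next, $\theta'$ is quadratic in $q'$, while $e^{-i\theta}$ can grow only like $e^{C|q|^2}$. This yields a continuation of $q$ to the whole upper half-plane, with polynomial bounds. Parabolic unique continuation in imaginary time, by Poon's frequency method \cite{Po}, then removes the points of infinite order. Finally, a real periodic function with such a continuation is constant.

Theorems \ref{T1} and \ref{T2} are proved in \S\ref{s:long}.

\section{The integral equation at the surface}\label{s:int}

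\subsection{The equation for the Cauchy data}\label{s:eq}

Let $\varrho$ be smooth, with $\varrho=0$ for $x\le0$ and $\varrho=x$ for $x\ge1$. The substitution $\psi=e^{-iq'\varrho}\varphi$ replaces the Hamiltonian by
\[
\tfrac12(-i\partial_x-q'\varrho')^2+U\Theta-\cE(t)(x\Theta-\varrho).
\]
These operators are self-adjoint on the fixed domain $H^2(\RR)$ and depend smoothly on $t$. By Kato's theorem \cite[Theorem X.70]{RS}, such a family has a unitary propagator that is strongly continuous on the domain. So \eqref{S} has a unitary propagator $\cU(t,s)$, strongly continuous on $H^2$. By periodicity its $H^2$ norm grows at most exponentially.

Write \eqref{S} as $P\psi=0$, where $P=i\partial_t+\frac12\partial_x^2-\Theta(U-x\cE)$. Let $P_-$ and $P_+$ be obtained by replacing $\Theta$ with $0$ and $1$. With $\tau=t-s>0$, their propagators $\cU_\pm$ have kernels
\begin{align*}
K_-(x,t;y,s)&=(2\pi i\tau)^{-1/2}e^{i(x-y)^2/2\tau},\\
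K_+(x,t;y,s)&=e^{i[\theta(t)-\theta(s)-q'(t)x+q'(s)y]}K_-(x+q(t),t;y+q(s),s).
\end{align*}
Expanding the square shows that $K_+=K_-e^{i\tau\phi}$, where $\phi(x,t,y,s)$ is real and is smooth up to $\tau=0$.

For the rest of this section, $s\in[0,2\pi]$ and $f\in C_c^\infty(A\setminus\{0\})$. Constants do not depend on $s$ or $f$. We use the norm
\[
\|f\|_*=\inf\bigl\{\|f_0\|_1+\|f_1\|_1:\ f=f_0+f_1',\ f_j\in C_c^\infty(A\setminus\{0\})\bigr\}\le\|f\|_1 .
\]
For $t>s$ put
\[
u=\cU(t,s)f,\qquad u^0=\cU_+(t,s)\Theta f+\cU_-(t,s)(1-\Theta)f,
\]
and set both to zero for $t<s$. Let $v=(a,b)=(u,u_x)|_{x=0}$, and define $v^0=(a^0,b^0)$ in the same way from $u^0$. Since $f$ vanishes near $0$, we have $v^0\in C^\infty(\RR)$.

For $t>s$,
\[
P_+(\Theta u)=\tfrac12(b\delta+a\delta')=-P_-((1-\Theta)u).
\]
Apply Duhamel's formula to both equations and add. This gives, for all $x$,
\begin{equation}\label{rep}
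u=u^0+\cD v,\qquad
\cD v=-\frac i2\int_{-\infty}^t\bigl[b(t')-a(t')\partial_y\bigr](K_+-K_-)(x,t;0,t')\,dt' .
\end{equation}
With $\tau=t-t'$, the kernels of $\cD$ acting on $b$ and on $a$ are, respectively,
\begin{equation}\label{ker}
\tau^{1/2}e^{ix^2/2\tau}m_1,\qquad \tau^{-1/2}e^{ix^2/2\tau}(xm_2+\tau m_3),
\end{equation}
where the $m_j(x,t,t')$ are smooth. Their difference quotients at $x=0$ are $O(\tau^{-1/2})$. By dominated convergence we may therefore take the value and the derivative of \eqref{rep} at $x=0$:
\begin{equation}\label{vol}
v=v^0+Lv,\qquad Lv(t)=\int_{-\infty}^t\tau^{-1/2}M(t,t')v(t')\,dt'.
\end{equation}
The matrix $M$ is smooth and bounded, and $M(t+2\pi,t'+2\pi)=M(t,t')$. Its column acting on $b$ vanishes at $\tau=0$.

At $x=0$, the function $\partial_x^i\partial_y^jK_\pm$ is a combination of the $\partial_y^lK_-$, $l\le i+j$, with smooth coefficients. Now $K_-=O(\tau^{-1/2})$ and $\partial_y^2K_-=-2i\partial_\tau K_-$. Also $\int_0^\tau\partial_yK_-$ is a Fresnel integral, bounded uniformly in $y$. Hence, for $0<\tau=t-s\le1$ and for test functions $\varphi$ vanishing beyond $s+1$,
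\begin{gather}
\tau^{1/2}|a^0(t)|+\tau^{3/2}|b^0(t)|+\Bigl|\int_s^tb^0\Bigr|\le C\|f\|_1,\label{d1}\\
\Bigl|\int v^0\varphi\,dt\Bigr|\le C\|f\|_*\|\varphi\|_{C^1}.\label{d2}
\end{gather}

\begin{Lemma}\label{Lshort}
For $0<t-s\le1$ we have $\sup_A|u(\cdot,t)|\le C(t-s)^{-1/2}\|f\|_1$.
\end{Lemma}

\begin{proof}
Let $\tau=t-s$. The term $u^0$ satisfies the bound. We claim that $\cD v^0$ and $Lv^0$ do too. The contribution of $a^0$ is $O(\|f\|_1)$, by \eqref{ker} and \eqref{d1}. So is the contribution of $b^0$ from $t'>s+\tau/2$. On $t'<s+\tau/2$, integrate $b^0$ by parts. There the first kernel in \eqref{ker} has $t'$-derivative $O(\tau^{-3/2})$, so this part is $O(\tau^{-1/2}\|f\|_1)$. The same estimates apply to $L$.

Volterra iteration now gives $v-v^0=\sum_{n\ge1}L^nv^0=O(\tau^{-1/2}\|f\|_1)$. Insert this in $u=u^0+\cD v^0+\cD(v-v^0)$.
\end{proof}

\subsection{The discrete Laplace transform}

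For a function of $t$ that vanishes near $-\infty$, put
\[
u^\sigma(t)=\sum_{j\in\ZZ}e^{2\pi ij\sigma}u(t+2\pi j).
\]
For our $u$, the series converges in $L^2(\RR)$ when $\Im\sigma>0$, by unitarity. Near a real point $\sigma_0$ we use the local parameter $\zeta=\sqrt{\sigma-\sigma_0}$ if $\sigma_0$ is a threshold, and $\zeta=\sigma-\sigma_0$ otherwise.

Fix a smooth $\chi(\tau)$, equal to $1$ for $\tau\le\frac1{40}$ and to $0$ for $\tau\ge\frac1{20}$. It splits each kernel into a near part and a far part, as in $L=L_\rn+L_\rf$. In the same way, $\chi(t-s)$ splits $u^0$ and $v^0$.

\begin{Lemma}\label{Lmer}
One can write $u=u_1+u_2$, with $u_1$ supported in $s\le t<s+\frac12$, so that the following holds near each real $\sigma_0$.
\begin{enumerate}
\item[(i)] There are $m$ and $\zeta_0>0$, independent of $f,s,A$, such that $\zeta^mu_2^\sigma$ continues holomorphically to $|\zeta|\le\zeta_0$, with values in $C(A\times[0,2\pi])$ and norm at most $C\|f\|_*$.
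\item[(ii)] For every $N$, the function $u^\sigma-(u^0_\rn)^\sigma$ is meromorphic in $\zeta$ with values in the functions having $N$ continuous $t$-derivatives. For fixed $f$ this holds uniformly in $s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{The far kernels.} An operator with kernel $k(t,t')$, invariant under simultaneous shifts by $2\pi$, is transformed into the operator on $[0,2\pi]$ with kernel $\sum_je^{2\pi ij\sigma}k(t+2\pi j,t')$. Any finite number of terms is entire in $\sigma$. For the tail we use the Gaussian integral
\[
\tau^{-1/2}e^{iX^2/2\tau}=\pi^{-1/2}\int_\RR e^{-\tau z^2+\sqrt{2i}Xz}dz .
\]
For $K_-$, with $X=x-y$ and $\tau=t-t'$, it turns the sum over $j\ge2$ into a constant multiple of
\[
\int_\RR\frac{e^{4\pi i\sigma-(\tau+4\pi)z^2+\sqrt{2i}Xz}}{1-e^{2\pi(i\sigma-z^2)}}\,dz .
\]
This is holomorphic near every real $\sigma\notin\ZZ$. For small $\sigma$ with $\Im\sigma>0$, move the contour to $\Im z=\frac14$. The new integral is holomorphic near $\sigma=0$. One pole is crossed, at $z=e^{i\pi/4}\sqrt\sigma$. Its residue is $\sigma^{-1/2}$ times a kernel of rank one that is holomorphic in $\sqrt\sigma$.

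For $K_+$, replace $\sigma$ by $\sigma-\tilde U$ and $X$ by $X+q(t)-q(t')$, and include the gauge factors. Thus all transformed far kernels, with all their derivatives, are meromorphic in $\zeta$, with at most a simple pole of finite rank.

\emph{Inversion.} Multiplying by $e^{i\sigma t}$, regard $L^\sigma$ as acting on $C^N(\TT;\CC^2)$, where $\TT=\RR/2\pi\ZZ$. The near part is entire in $\sigma$. It is compact, being a norm limit of operators with smooth kernels. On $C^0$ we have $\|L^\sigma\|\le C(\Im\sigma)^{-1/2}$. So $I-L^\sigma$ is invertible on $C^0$ for large $\Im\sigma$, and then on every $C^N$ by the Fredholm alternative.

The meromorphic Fredholm theorem \cite[Theorem C.8]{DZ} says that a meromorphic family $I+\text{compact}$ on a connected domain, with principal parts of finite rank and invertible at one point, has a meromorphic inverse. Hence $(I-L^\sigma)^{-1}$ is meromorphic for $\Im\sigma>0$ and near $\zeta=0$. For large $\Im\sigma$, equations \eqref{rep} and \eqref{vol} give
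\[
u^\sigma=(u^0)^\sigma+\cD^\sigma(I-L^\sigma)^{-1}(v^0)^\sigma ,
\]
and this identity continues analytically. To differentiate $\cD_\rn v$ in $t$, use $\tau$ as the integration variable, so that the derivatives fall only on $m_j$ and $v$. Since $v^0$ is smooth, (ii) follows.

\emph{Uniform bounds.} Put $v_1=\sum_{l=0}^5L_\rn^lv^0_\rn$ and $v_2=v-v_1$. Then
\[
(I-L)v_2=v^0_\rf+L_\rf v_1+L_\rn^6v^0_\rn .
\]
The transpose of $L_\rn$ is bounded on $C^1$, so $v_1$ also satisfies \eqref{d2}. The kernel of $L_\rn^6$ is $\tau^2$ times a smooth function, so it is $C^1$ across the diagonal. Therefore $\zeta$ times the transform of the right side is holomorphic with values in $C^0$, with norm at most $C\|f\|_*$. Now take
\[
u_1=u^0_\rn+\cD_\rn v_1,\qquad u_2=u^0_\rf+\cD_\rf v_1+\cD v_2 .
\]
The same bounds give (i).
\end{proof}

\section{Absence of outgoing solutions: proof of Theorem \ref{T3}}\label{s:abs}

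In this section $s=\Im t$ and $\HH=\{s>0\}$. Suppose that $w\ne0$ is an outgoing Floquet solution. Let $a(t)=w(0,t)$, $b(t)=w_x(0,t)$, and $G=W^{-1}w$ on $\xi\ge q(t)$.

For large $R$, the mass between $x=-R$ and $\xi=R$ is periodic in $t$. So the mean currents through these two lines are equal:
\[
-\sum_{k_n>0}k_n|c_n|^2=\sum_{p_n>0}p_n|d_n|^2 .
\]
Both sides therefore vanish. After relabeling the remaining terms, $w=F$ for $x\le0$ and $G=\cG$ for $\xi\ge R$, where
\[
F(x,t)=\sum_{n\ge0}c_ne^{\kappa_nx+i\kappa_n^2t/2},\qquad
\cG(\xi,t)=\sum_{n\ge0}d_ne^{-\mu_n\xi+i\mu_n^2t/2}.
\]
Here $\kappa_n=\sqrt{2(n+\alpha)}$ and $\mu_n=\sqrt{2(n+\beta)}$, with $\alpha,\beta\in[0,1)$.

The $c_n$ are the Fourier coefficients of $a$, so they decrease rapidly. Hence $F$ and all its derivatives are bounded on $\{x\le0,\ s\ge0\}$, and $a,b$ extend holomorphically to $\HH$. We normalize so that $|a|\le1$ there. Since $|d_n|\le Ce^{\mu_nR}$, the series $\cG$ is holomorphic on $\CC\times\HH$. The inequality $\mu(R+|\xi|)\le\mu^2s/4+(R+|\xi|)^2/s$ gives
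\begin{equation}\label{growth}
\log|\cG(\xi,t)|\le 2|\xi|^2/s+C(1+1/s).
\end{equation}

We have $a\not\equiv0$. Otherwise $F=0$ and $b=0$, so that $G$, extended by zero, solves the free equation on $\RR^2$. Its Fourier coefficients then solve ordinary differential equations and vanish near $-\infty$, which gives $w=0$.

Call $t_0\in\RR$ \emph{flat} if $a$ and $b$ both vanish to infinite order at $t_0$. The proof rests on four lemmas.

\begin{Lemma}\label{Lbv}
For every $M$, all derivatives of $\cG$ are bounded on
\[
\Omega_M=\{(q(\Re t)+x+\eta,\,t):\ 0<s\le1,\ x\ge0,\ \eta\in\CC,\ |\eta|\le Ms\}.
\]
They extend continuously to $s=0$, where they equal the corresponding derivatives of $G$.
\end{Lemma}

It follows that $\cG\not\equiv0$. Being a Dirichlet series, $\cG(\cdot,t)$ is then not identically zero for any $t\in\HH$. The same holds for $F(\cdot,t)$.

\begin{Lemma}\label{Lan}
If $t_0$ is not flat, then $q$ is real analytic near $t_0$.
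\end{Lemma}

For holomorphic $Q$ and a primitive $S$ of $Q'^2/2$, put
\[
\Psi(x,t)=e^{-i(S+Ut)-iQ'x}\,\cG(x+Q,t).
\]
This solves $i\Psi_t=-\frac12\Psi_{xx}+(U+xQ'')\Psi$. Suppose $q$ is analytic on an interval, and let $Q,S$ be the local extensions of $q$ and $-\theta-Ut$. Near the interval, in $\HH$, we then have
\begin{equation}\label{match}
\Psi(0,t)=a(t),\qquad\Psi_x(0,t)=b(t).
\end{equation}
Indeed, both sides are holomorphic, and by Lemma \ref{Lbv} they have the same boundary values.

\begin{Lemma}\label{Lcont}
If $q$ is real analytic on an open interval, then its extension $Q$ continues holomorphically to all of $\HH$, and
\begin{equation}\label{poly}
|Q(t)|\le C\bigl((1+|t|^2)/s\bigr)^C .
\end{equation}
\end{Lemma}

\begin{Lemma}\label{Lflat}
There are no flat points.
\end{Lemma}

\subsection{Proof of Lemma \ref{Lbv}}

Extend $G$ to a smooth function $G_1$ on $\RR^2$, with the same quasiperiodicity, that vanishes for $\xi\le q(t)-1$. Let $r=(i\partial_t+\frac12\partial_\xi^2)G_1$. Then $r(\xi',t')$ is supported where $Y:=q(t')-\xi'\in[0,1]$, and $r=O(Y^N)$ for all $N$. Green's formula gives
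\[
d_n=-\frac1{2\pi\mu_n}\iint e^{\mu_n\xi'-i\mu_n^2t'/2}\,r\,d\xi'dt'\qquad(n\ge1).
\]
We take the $t'$-integral over $|t'-\Re t|\le\pi$. The term $n=0$ of $\cG$ is harmless. Every derivative of the rest is a multiple of $\iint\Gamma_j(\xi-\xi',t-t')\,r$ for some $j\ge-1$, where
\[
\Gamma_j(X,\tau)=\sum_{n\ge1}\mu_n^je^{-\mu_nX+i\mu_n^2\tau/2}.
\]
On $\Omega_M$ we have $X=x+Y+\eta'$ with $|\eta'|\le M'|\tau|$, and $|\tau|\le\pi+1$. For boundedness it suffices to show that $|\Gamma_j|\le C_jY^{-j-2}$.

If $Y\ge2M'|\tau|$, then $\Re X\ge Y/2$, and the bound follows by taking absolute values. Suppose that $Y<2M'|\tau|$ and $\Re\tau\ge0$. With $\mu(z)=\sqrt{2(z+\beta)}$, the residue theorem gives
\[
\Gamma_j=\int\frac{\mu(z)^je^{-\mu(z)X+i(z+\beta)\tau}}{e^{2\pi iz}-1}\,dz ,
\]
where the contour consists of the two rays $z=\frac12+\rho e^{\pm i\pi/4}$. On both rays $\Re\mu\ge0$, and $|e^{iz\tau}/(e^{2\pi iz}-1)|\le Ce^{-\rho|\tau|/\sqrt2}$. So the integrand is at most
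\[
C(1+\rho)^{j/2}\exp\bigl(C|\tau|\sqrt{1+\rho}-\rho|\tau|/\sqrt2\bigr).
\]
Hence $|\Gamma_j|\le C|\tau|^{-1-j/2}\le CY^{-j-2}$. If $\Re\tau<0$, use the denominator $1-e^{-2\pi iz}$ instead.

All derivatives are therefore bounded. The parameters $(x,\eta,t)$ range over a convex set, so the derivatives extend continuously to $s=0$. The boundary value of $\cG$ is a smooth solution of the free equation in $\xi>q(t)$, and it equals $G$ for $\xi>R$. By Holmgren's theorem \cite[Theorem 8.6.8]{Ho}, a solution of the free equation in $J\times I$, with $J,I$ open intervals, vanishes if it vanishes in $J'\times I$ for an open subinterval $J'$. So the boundary value equals $G$ everywhere. \qed

\subsection{Proof of Lemma \ref{Lan}}

Call a function that is smooth on $\{s\ge0\}$ \emph{almost holomorphic} if its $\bar\partial$-derivative is $O(s^N)$ for every $N$. We write $O(s^\infty)$ for such a bound. Every smooth function on $\RR$ has an almost holomorphic extension, which we mark with a tilde.

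The Taylor series of an almost holomorphic function at a real point $t_0$ is a series in $t-t_0$. So the function is $O(s^\infty)$ if it vanishes on $\RR$. It is comparable to $|t-t_0|^m$ if its restriction to $\RR$ has a zero of order exactly $m$ at $t_0$. By Lemma \ref{Lbv}, the functions $\gamma_j(t)=\partial_\xi^j\cG(\tilde q(t),t)$ are almost holomorphic. On $\RR$,
\begin{equation}\label{gam}
\gamma_0=e^{-i\theta}a,\qquad\gamma_1=e^{-i\theta}(b+iq'a),\qquad\gamma_2=-2i(\gamma_0'-q'\gamma_1).
\end{equation}

We shall construct a holomorphic $Q$ in a small rectangle $|\Re t-t_0|<\delta$, $0<s<\delta$, with $Q-\tilde q\to0$ as $s\to0$. Since $q$ is real, Schwarz reflection then proves the lemma. Let $m<\infty$ be the smaller of the orders of $a$ and $b$ at $t_0$.

\emph{Case 1: $a$ has order $m$.} Consider the holomorphic differential equation
\[
Q'=\Lambda(Q,t),\qquad\Lambda(\xi,t)=i\,\frac{b(t)}{a(t)}-i\,\frac{\cG_\xi(\xi,t)}{\cG(\xi,t)} .
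\]
By \eqref{gam}, $\gamma_0$ has order $m$, $\gamma_1$ has order at least $m$, and $\gamma_2$ has order at least $m-1$. So in the tube $|\xi-\tilde q(t)|\le s^{m+2}$, the function $\Lambda$ is holomorphic and $|\Lambda_\xi|\le C_0/|t-t_0|$. Again by \eqref{gam}, $a\gamma_0\partial_t\tilde q-i(b\gamma_0-a\gamma_1)$ vanishes on $\RR$. Hence $\tilde q$ solves the equation, in every direction, up to an error $O(s^\infty)$.

Let $Q_\epsilon$ be the solution that equals $\tilde q$ at $t_0+i\epsilon$. Continue it first upward and then horizontally. As long as it stays in the tube, Gronwall's inequality gives, on the vertical segment,
\[
|Q_\epsilon-\tilde q|\le C_N\int_\epsilon^s(s/s')^{C_0}s'^N\,ds'\le C_N's^{N+1}\qquad(N>C_0).
\]
A horizontal segment costs a further factor of at most $Cs^{-C_0}$. So for $N$ large and $\delta$ small, $Q_\epsilon$ never leaves the tube, and it is holomorphic in the part of the rectangle where $s>\epsilon$. By Montel's theorem a subsequence converges to the required $Q$.

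\emph{Case 2: $b$ has order $m$ and $a$ has larger order.} Let
\[
c=-2ia'+2Ua,\qquad d=-2ib'+2Ub-2\cE a .
\]
On $\RR$ these are $w_{xx}(0+,t)$ and $w_{xxx}(0+,t)$. For $\mathbf v=(\vartheta,\xi,p)\in\CC^3$ put $\Xi(x)=e^{i\vartheta-ipx}\cG(x+\xi,t)$ and
\[
\mathcal F(\mathbf v,t)=(\Xi,\Xi',\Xi'')(0)-(a,b,c)(t).
\]
This is holomorphic in $(\mathbf v,t)$. Let $\tilde{\mathbf v}$ be an almost holomorphic extension of $(\theta,q,q')$. Then $\mathcal F(\tilde{\mathbf v}(t),t)$ vanishes on $\RR$, so it is $O(s^\infty)$.

We have $\partial_\vartheta\Xi=i\Xi$, $\partial_p\Xi=-ix\Xi$ and $\partial_\xi\Xi=\Xi'+ip\Xi$. So on $\RR$ the Jacobian of $\mathcal F$ in $\mathbf v$ is, up to sign,
\[
\det\begin{pmatrix}a&b&c\\0&a&2b\\b&c&d\end{pmatrix}=2b^3-3abc+a^2d .
\]
This has order exactly $3m$ at $t_0$. Hence $\|(\partial_{\mathbf v}\mathcal F)^{-1}\|\le Cs^{-3m}$ at $\tilde{\mathbf v}(t)$. By Lemma \ref{Lbv}, the second derivatives of $\mathcal F$ are bounded for $|\mathbf v-\tilde{\mathbf v}(t)|\le s$. The contraction principle now gives a unique zero of $\mathcal F(\cdot,t)$ in the ball $|\mathbf v-\tilde{\mathbf v}(t)|\le s^{3m+1}$, at distance $O(s^\infty)$ from the center. By the implicit function theorem, this zero is holomorphic in $t$. Its second component is the required $Q$. \qed

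\subsection{Proof of Lemma \ref{Lcont}}

The relations \eqref{match} persist under analytic continuation in $\HH$. Let $h=\log(1/|a|)$, which is nonnegative and superharmonic. The first relation and \eqref{growth} give the basic inequality
\begin{equation}\label{basic}
-\Im S\le2|Q|^2/s+C(s+1/s)+h .
\end{equation}

\emph{Step 1: an estimate on small discs.} Let $\epsilon=1/512$. Suppose that $Q$ is holomorphic near the disc $|t-t_c|\le r$, where $r\le\epsilon s_c$ and $s_c=\Im t_c$. Write $\langle\cdot\rangle_\rho$ for the mean over the circle $|t-t_c|=\rho$, and put
\[
J=\langle|\Im(S-S(t_c))|\rangle_r,\qquad
B=\frac{|Q(t_c)|^2}{s_c}+|S(t_c)|+s_c+\frac1{s_c}+\langle h\rangle_r .
\]
The Schwarz integral formula gives, for $|t-t_c|=\rho<r$,
\begin{equation}\label{schw}
\tfrac12|Q'(t)|^2=|S'(t)|\le\frac{2rJ}{(r-\rho)^2},\qquad\langle|S'|\rangle_\rho\le\frac{2J}{r-\rho}.
\end{equation}
By Green's formula and the inequality $\rho\log(r/\rho)\le r-\rho$,
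\[
\langle|Q-Q(t_c)|^2\rangle_r=4\int_0^r\langle|Q'|^2\rangle_\rho\,\rho\log\frac r\rho\,d\rho\le16\,rJ .
\]
On the other hand, $\Im(S-S(t_c))$ has mean zero, so $J$ is twice the mean of its negative part. Thus \eqref{basic} gives
\[
J\le\frac{16}{s_c}\langle|Q-Q(t_c)|^2\rangle_r+CB\le\tfrac12J+CB .
\]
We conclude that
\begin{equation}\label{JB}
J\le CB,
\end{equation}
with $C$ independent of the disc.

In Steps 2 and 3 we show that the radius of convergence $r_0$ of any branch of $Q$ at $t_c$ is at least $\epsilon s_c$. Suppose that it is smaller. In these two steps constants may depend on the disc $D=\{|t-t_c|<r_0\}$.

\emph{Step 2: $Q$ is continuous on $\overline D$.} Let $t_1\in D$ be at a small distance $\delta$ from $\partial D$, and put $\ell=\log(1/\delta)$. Letting $r\uparrow r_0$ in \eqref{schw} and \eqref{JB}, we get $|Q'(t_1)|\le C/\delta$. Hence $|Q(t_1)|\le C\ell$.

Average \eqref{basic} over the circle $|t-t_1|=\delta/2$. The mean of $h$ is at most $C\ell$, because $a$ has finitely many zeros in $\overline D$. So
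\begin{equation}\label{low}
\Im S(t_1)\ge-C\ell^2 .
\end{equation}

For a bound in the other direction, let $D_1=\{|t-t_1|\le\delta/2\}$ and $\lambda=\sup_{D_1}e^{-\Im S}$. Put $g_j(t)=\partial_\xi^j\cG(Q(t),t)$. By \eqref{match}, $|g_0|\le C\lambda$ and $|g_1|\le C\lambda/\delta$ on $D_1$. The free equation gives
\[
g_{j+2}=-2i(g_j'-Q'g_{j+1}).
\]
Fix $n$ and apply Cauchy's estimate on the discs of radii $\frac\delta2(1-j/n)$ about $t_1$. By induction on $j\le n$, we have $|g_j|\le C\lambda(C\sqrt n/\delta)^j$ on the $j$th disc. Taking $j=n$ and summing the Taylor series in $\xi$, we obtain $\mathcal M(\delta)\le C\lambda$, where
\[
\mathcal M(\rho)=\max_{|\xi-Q(t_1)|\le\rho}|\cG(\xi,t_1)| .
\]

Let $\rho_1=1+|Q(t_1)|$. The disc of radius $\rho_1$ about $Q(t_1)$ contains the unit disc, and $\cG(\cdot,t)\not\equiv0$ for each $t\in\overline D$. So $\mathcal M(\rho_1)\ge1/C$. By \eqref{growth}, $\log\mathcal M(e\rho_1)\le C\ell^2$. Hadamard's three circles theorem then gives $\log\mathcal M(\delta)\ge-C\ell^3$.

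Therefore $\inf_{D_1}\Im S\le C\ell^3$. By \eqref{low} and Harnack's inequality, $|\Im S|\le C\ell^3$ on $D_1$. Hence $|S'(t_1)|\le C\ell^3/\delta$, that is, $|Q'(t_1)|\le C\ell^{3/2}\delta^{-1/2}$. This is integrable in $\delta$, which proves the claim.

\emph{Step 3: $Q$ is holomorphic at each $t_*\in\partial D$.} The equation for $\Psi$ gives $\Psi_{xx}(0,t)=c:=-2ia'+2Ua$. The gauge factor does not affect $(\log\Psi)_{xx}$. So $\mathcal R(Q(t),t)=0$, where
\[
\mathcal R=a^2(\cG\cG_{\xi\xi}-\cG_\xi^2)-(ac-b^2)\cG^2
\]
is holomorphic on $\CC\times\HH$.

If $\mathcal R\equiv0$, then $\cG_\xi/\cG$ is affine in $\xi$. It tends to some $-\mu_n$ as $\xi\to+\infty$, so it equals $-\mu_n$. Then $Q'=i(b/a+\mu_n)$ is meromorphic, and it has no pole at $t_*$ because $Q$ is bounded.

If $\mathcal R\not\equiv0$, divide it by the largest possible power of $t-t_*$ and apply the Weierstrass preparation theorem. This shows that $Q$ has a convergent Puiseux series in $z=i(t-t_*)$. Suppose that a nonintegral exponent occurs, and let $\nu>0$ be the smallest. Write
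\[
Q=Q_0+Z,\qquad Z=\omega z^\nu(1+o(1)),\quad\omega\ne0,
\]
with $Q_0$ a polynomial. Let $\Psi_0$ be defined like $\Psi$, with $Q_0$ in place of $Q$. It is holomorphic near $(0,t_*)$. A direct computation turns \eqref{match} into
\begin{equation}\label{pui}
a=e^{i\eta}\Psi_0(Z,t),\qquad b=e^{i\eta}\Bigl(\partial_x\Psi_0+\frac{dZ}{dz}\Psi_0\Bigr)(Z,t),
\end{equation}
where $\eta'=-\frac12Z'^2+Q_0''Z$. These identities hold on the universal cover of a punctured neighborhood of $t_*$.

Give $x$ weight $1$ and $z$ weight $2$. The Taylor polynomial of $\Psi_0$ of lowest weight, say $k$, solves $\partial_z=\frac12\partial_x^2$. So it is a nonzero multiple of $z^{k/2}H_k(x/\sqrt z)$, where
\[
H_k(y)=\sum_j\binom k{2j}(2j-1)!!\,y^{k-2j},\qquad H_k'=kH_{k-1},\qquad H_k''+yH_k'=kH_k .
\]
Below, $C_1$ and $C_2$ are nonzero constants. There are three cases.

\emph{(a) $\nu<\frac12$.} Then $\eta\sim C_1z^{2\nu-1}$, so $e^{i\eta}$ grows faster than any power along some ray. But by \eqref{pui} it is a quotient of Puiseux series, a contradiction.

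\emph{(b) $\nu=\frac12$.} Then $e^{i\eta}$ is asymptotic to a multiple of $z^{\omega^2/8}$, and
\begin{align*}
a&=C_1z^{\omega^2/8+k/2}\bigl(H_k(\omega)+o(1)\bigr),\\
b&=C_1z^{\omega^2/8+(k-1)/2}\bigl(H_k'(\omega)+\tfrac\omega2H_k(\omega)+o(1)\bigr).
\end{align*}
The zeros of $H_k$ are simple, so at least one of the two leading coefficients is nonzero. Since $a$ and $b$ are holomorphic, the corresponding exponent is an integer. Hence $\omega^2\in4\ZZ$.

It follows that $H_{2j}(\omega)$ and $H_{2j+1}(\omega)/\omega$ are odd integers, since they are polynomials in $\omega^2$ with integer coefficients and odd constant term. In particular $H_k(\omega)\ne0$. The second coefficient equals
\[
\frac\omega2\Bigl(2k\frac{H_{k-1}(\omega)}\omega+H_k(\omega)\Bigr)\quad(k\text{ even}),\qquad
kH_{k-1}(\omega)+\frac{\omega^2}2\,\frac{H_k(\omega)}\omega\quad(k\text{ odd}).
\]
By parity, it is nonzero as well. So both exponents are integers. They differ by $\frac12$, a contradiction.

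\emph{(c) $\nu>\frac12$.} Then $\eta=\eta_*+o(z^{\nu-1/2})$ for a constant $\eta_*$, and
\begin{align*}
e^{-i\eta_*}a-\Psi_0(0,t)&=C_2z^{\nu+(k-1)/2}\bigl(H_k'(0)+o(1)\bigr),\\
e^{-i\eta_*}b-\partial_x\Psi_0(0,t)&=C_2z^{\nu+k/2-1}\bigl((k+\nu)H_k(0)+o(1)\bigr).
\end{align*}
The left sides are holomorphic. For odd $k$ the first line has a nonzero coefficient and a nonintegral exponent. For even $k$ the second line does. This is again a contradiction.

So $Q$ is holomorphic at every point of $\partial D$, contrary to the definition of $r_0$.

\emph{Step 4: conclusion.} Every branch of $Q$ at $t_c$ converges for $|t-t_c|<\epsilon s_c$. So $Q$ continues along all paths in $\HH$, and it is single valued by the monodromy theorem.

Let $\bar h(t)$ be the area mean of $h$ over the disc of radius $\epsilon s$ about $t$. The means of a superharmonic function decrease with the radius, and $h\ge0$. Hence $\langle h\rangle_{\epsilon s_c}\le\bar h(t_c)$, and $\bar h(t)\le C\bar h(t_c)$ for $|t-t_c|\le\epsilon s_c/2$. Put
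\[
\mathcal N=|Q|^2/s+|S|+s+1/s+\bar h .
\]
By \eqref{schw} and \eqref{JB} with $r=\epsilon s_c$, we have $\mathcal N(t)\le C\mathcal N(t_c)$ for $|t-t_c|\le\epsilon s_c/2$. A point $t$ can be reached from $i$ in at most $C\log((1+|t|^2)/s)$ such steps. This gives \eqref{poly}. \qed

\subsection{Proof of Lemma \ref{Lflat}}

The set of flat points is closed and periodic, and it is not all of $\RR$. Suppose that it is nonempty. Then some component $I$ of its complement has a flat right endpoint $t_0$. By Lemmas \ref{Lan} and \ref{Lcont}, $q|_I$ has an extension $Q$ to $\HH$ satisfying \eqref{match} and \eqref{poly}.

\emph{Bounds on the vertical ray.} Let $T_N$ be the Taylor polynomial of $q$ at $t_0$, of degree $N$. Fix a convex polygon $\Delta\subset\HH$ that contains the closed disc $|t-i|\le\frac12$ and whose closure meets $\RR$ in $[-2,-1]$. For small $\rho$, the function $Q-T_N$ is continuous on $t_0+\rho\overline\Delta$. It is $O(\rho^{N+1})$ on the base. On the other sides it is at most $C_Ns^{-C}$, with $C$ independent of $N$.

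Now $\log|Q-T_N|$ is subharmonic, and $\log(1/\Im t)$ is integrable against harmonic measure on the other sides of $\Delta$. So there are $c_0>0$ and $C'$, independent of $N$, such that
\[
|Q-T_N|\le C_N\rho^{c_0N-C'}\qquad\text{for }|t-t_0-i\rho|\le\rho/2 .
\]
Take $N$ large and use Cauchy's estimates. We find that on the ray $t=t_0+is$, for small $s$, the functions $Q',Q'',S$ are bounded and $Q=q(t_0)+O(s)$.

\emph{Unique continuation.} Define $\varphi(x,s)=F(x,t_0+is)$ for $x\le0$ and $\varphi(x,s)=\Psi(x,t_0+is)$ for $x\ge0$. By \eqref{match}, $\varphi$ is $C^1$ in $x$, and
\[
\varphi_s=-\tfrac12\varphi_{xx}+V\varphi,\qquad|V|\le C(1+|x|).
\]
Since $t_0$ is flat, the equation shows that all derivatives of $F$ at $(0,t_0)$ and of $G$ at $(q(t_0),t_0)$ vanish. By Lemma \ref{Lbv} and Taylor's formula,
\begin{equation}\label{flat}
|\varphi(x,s)|\le C_N(|x|+s)^Ne^{C|x|}\qquad\text{for all }N.
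\end{equation}
Also, for each $s>0$ the one-sided derivatives of $\varphi$ grow at most exponentially in $x$.

Put $s=e^\tau$ and $\phi(y,\tau)=\varphi(\sqrt s\,y,s)$, and work in $L^2(e^{-y^2/2}dy)$. The operator $\mathcal B=-\partial_y^2+y\partial_y+1\ge1$ is self-adjoint there, and $\|y\phi\|^2\le C(\mathcal B\phi,\phi)$. Since $F(\cdot,t)\not\equiv0$, we have $\phi(\cdot,\tau)\ne0$, so we may define $\Lambda=(\mathcal B\phi,\phi)/\|\phi\|^2$. The equation becomes
\[
\phi_\tau=\tfrac12(\mathcal B-1)\phi+r,\qquad\|r\|^2\le Ce^{2\tau}\Lambda\|\phi\|^2 .
\]
Consequently
\[
\Lambda'=\frac{\|(\mathcal B-\Lambda)\phi\|^2+2\Re((\mathcal B-\Lambda)\phi,r)}{\|\phi\|^2}\ge-\frac{\|r\|^2}{\|\phi\|^2}\ge-Ce^{2\tau}\Lambda .
\]
So $\Lambda$ stays bounded as $\tau\to-\infty$. Then $\partial_\tau\log\|\phi\|\le C$, and $\|\phi\|\ge s^C/C$ for small $s$. This contradicts \eqref{flat}. \qed

\subsection{End of proof of Theorem \ref{T3}}

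By Lemmas \ref{Lflat}, \ref{Lan} and \ref{Lcont}, $q$ is analytic on $\RR$ and has a periodic holomorphic extension to $\HH$ of polynomial growth. In the integral $\int_0^{2\pi}q(t)e^{-int}dt$, shift the contour toward $i\infty$. This shows that the integral vanishes for $n<0$. Since $q$ is real, it is constant, and $\cE=0$.

Now take $n$ with $c_n\ne0$. The corresponding Fourier coefficient of $w$ is $c_ne^{\kappa_nx}$ for $x<0$ and $c_ne^{-\mu x}$ for $x>0$, where $\mu\ge0$ and $\mu^2=\kappa_n^2+2U$. It is $C^1$, so $\kappa_n=\mu=0$ and $U=0$. This case was excluded. \qed

\section{Long time behavior: proof of Theorems \ref{T1} and \ref{T2}}\label{s:long}

\subsection{Compactly supported data}

We return to the notation of \S\ref{s:int}.

\begin{Proposition}\label{Ploc}
The function $u^\sigma$ is holomorphic in $\zeta$ at every real $\sigma_0$, and it is outgoing there. Uniformly for $x\in A$ and $s\in[0,2\pi]$,
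\begin{align}
|u(x,t)|&\le C(t-s)^{-3/2}\|f\|_*&&(t-s\ge\tfrac12),\label{loc}\\
u(x,t)&=t^{-3/2}\sum_{\sigma_0}\Pi_{\sigma_0}(x,t)+O(t^{-5/2}\|f\|_*)&&(t\to\infty).\label{exp}
\end{align}
The sum runs over the one or two thresholds modulo $1$. The function $\Pi_{\sigma_0}$ is a fixed nonzero multiple of $\partial_\zeta u^\sigma|_{\zeta=0}$. It is continuous and bounded by $C\|f\|_*$, and $\Pi_{\sigma_0}(x,t+2\pi)=e^{-2\pi i\sigma_0}\Pi_{\sigma_0}(x,t)$.
\end{Proposition}

\begin{proof}
For $\Im\sigma>0$ we have
\[
Pu^\sigma=if\sum_je^{2\pi ij\sigma}\delta(t+2\pi j-s),
\]
and $u^\sigma(\cdot,t)\in L^2$. So, far from the support of $f$, its Fourier coefficients are the decaying exponentials in \eqref{out}. The numbers $k_n,p_n$ are holomorphic in $\zeta$, so this form is preserved in locally uniform limits as $\zeta\to0$.

Let $m$ be the largest order of the pole of $u^\sigma$ at $\zeta=0$, over all bounded $x$-intervals. It is finite by Lemma \ref{Lmer}(i). Suppose that $m\ge1$, and let $w=\lim\zeta^mu^\sigma$. Then $w\ne0$, $Pw=0$, and $w$ is outgoing. Since $(u^0_\rn)^\sigma$ is entire, Lemma \ref{Lmer}(ii) shows that $w$ is smooth in $t$. This contradicts Theorem \ref{T3}.

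So there is no pole. As $u_1^\sigma$ is entire, Lemma \ref{Lmer}(i) and the maximum principle show that $u_2^\sigma$ is holomorphic for $|\zeta|\le\zeta_0$, with norm at most $C\|f\|_*$. We may therefore invert the transform on the real axis:
\[
u_2(x,t+2\pi j)=\int_0^1e^{-2\pi ij\sigma}u_2^\sigma(x,t)\,d\sigma .
\]
The integrand is periodic in $\sigma$ and analytic away from the thresholds. Near a threshold, $u_2^\sigma=\alpha(\sigma)+(\sigma-\sigma_0+i0)^{1/2}\beta(\sigma)$ with $\alpha,\beta$ analytic, and $\beta(\sigma_0)=\partial_\zeta u^\sigma|_{\zeta=0}$. Such a singularity contributes
\[
\mathrm{const}\cdot e^{-2\pi ij\sigma_0}j^{-3/2}\beta(\sigma_0)+O(j^{-5/2}\|f\|_*)
\]
to the integral, with a nonzero constant. Since $u=u_2$ for $t-s\ge\frac12$, both estimates follow.
\end{proof}

By periodicity, Lemma \ref{Lshort} and \eqref{loc} hold for all real $s$. Together they give, for $\tau=t-s>0$,
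\begin{equation}\label{all}
\sup_A|\cU(t,s)f|\le C\tau^{-1/2}(1+\tau)^{-1}\|f\|_1,\qquad f\in C_c^\infty(A\setminus\{0\}).
\end{equation}

\subsection{End of proof of Theorem \ref{T1}}

{\bf (i)} We may assume that $R>2$ and, by density, that $f\in C_c^\infty(\RR\setminus\{0\})$. Let $\psi_-$ be the free evolution of the odd extension of $f|_{x<0}$. Let $\psi_+=WG$, where $G$ solves the free equation, $G(\cdot,0)$ is odd about $q(0)$, and $\psi_+(x,0)=f(x)$ for $x>0$. The free kernel on odd functions is
\[
-2i(2\pi it)^{-1/2}e^{i(x^2+y^2)/2t}\sin(xy/t),\qquad y>0 .
\]
Hence, on $A$ and for all $t>0$,
\begin{equation}\label{odd}
|\psi_\pm|\le Ct^{-1/2}\|f\|_1,\qquad|\psi_\pm|+|\partial_x\psi_\pm|\le C(t^{-3/2}+t^{-5/2})\|f\|_{1,1}.
\end{equation}
Let $\chi_\pm$ be smooth, equal to $1$ for $\pm x\ge2$ and to $0$ for $\pm x\le1$. Put
\[
g=P\sum_\pm\chi_\pm\psi_\pm=\sum_\pm\Bigl(\partial_x(\chi_\pm'\psi_\pm)-\tfrac12\chi_\pm''\psi_\pm\Bigr).
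\]
This is smooth and supported in $1\le|x|\le2$. Duhamel's formula reads
\begin{equation}\label{duh}
\psi(t)=\sum_\pm\chi_\pm\psi_\pm(t)+\cU(t,0)(1-\chi_--\chi_+)f+i\int_0^t\cU(t,s)g(s)\,ds .
\end{equation}
The first two terms satisfy \eqref{decay}, by \eqref{odd} and \eqref{all}. In the integral, for $s\le\frac12$ use \eqref{loc} and $\|g(s)\|_*\le Cs^{-1/2}\|f\|_1$. For $s\ge\frac12$ use \eqref{all} and $\|g(s)\|_1\le Cs^{-3/2}\|f\|_{1,1}$. This proves \eqref{decay}.

\medskip
{\bf (ii)} For $f\in C_c^\infty(\RR\setminus\{0\})$ this is \eqref{exp}. The function $\Phi_0(x,t)$ is the Ces\`aro limit in $j$ of $(t+2\pi j)^{3/2}\psi(x,t+2\pi j)$, and $\Phi_1$ is recovered similarly. So (i) gives $\sup_{A\times\RR}|\Phi_j|\le C\|f\|_{1,1}$. The expansion extends to $\mathcal X$ by density.

\medskip
{\bf (iii)} If $\Phi_0\not\equiv0$ on $A\times\RR$, the Ces\`aro formula shows that the $\limsup$ is positive. The states with $\Phi_0\equiv0$ on $A\times\RR$ form a closed subspace. Fix $f_0\in C_c^\infty(-1,1)$ with $\int f_0=1$, and let $f(x)=f_0(x+\lambda)$. Both assertions follow once we show that $\sup_{A\times\RR}|\Phi_0|\ge\lambda/C$ for large $\lambda$.

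Let $\hat\psi(x,\kappa)=\int_0^\infty e^{i\kappa^2t/2}\psi(x,t)\,dt$ and $\hat a(\kappa)=\hat\psi(0,\kappa)$. On $x<0$ we have $\hat\psi_{xx}+\kappa^2\hat\psi=2if$, with decay at $-\infty$ when $\kappa$ is in the open first quadrant. So for $-R\le x\le0$,
\[
\hat\psi(x,\kappa)=\hat a(\kappa)e^{-i\kappa x}+2i\,\frac{\sin\kappa x}\kappa\int e^{-i\kappa y}f(y)\,dy .
\]
Also $\hat\psi=\int_0^{2\pi}e^{i\sigma t}u^\sigma dt$ with $\sigma=\kappa^2/2$ and $s=0$. Differentiating at $\kappa=0$ and using Proposition \ref{Ploc}, we get
\begin{equation}\label{lin}
\mathrm{const}\cdot\int_0^{2\pi}\Phi_0(x,t)\,dt=\hat a'(0)+x\Bigl(2\int yf(y)\,dy-i\hat a(0)\Bigr).
\end{equation}
Here $\int yf=-\lambda+O(1)$. At $x=0$ only the last term of \eqref{duh} remains, so \eqref{all} gives
\[
|\hat a(0)|\le C\int_0^\infty\|g(s)\|_1\,ds .
\]
The norms $\|f\|_1$ and $\|f'\|_1$ do not depend on $\lambda$, so $\|g(s)\|_1\le Cs^{-1/2}$. For $s\ge\lambda$, \eqref{odd} gives $\|g(s)\|_1\le C\lambda s^{-3/2}$. Thus $\hat a(0)=O(\sqrt\lambda)$. The slope in \eqref{lin} is therefore $-2\lambda+O(\sqrt\lambda)$, which proves the claim.

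\medskip
{\bf (iv)} For $f\in C_c^\infty(\RR)$, the sequence $(\cU(2\pi,0)^jf,f)$ is summable by (i). So the spectral measure of $f$ is absolutely continuous. Both assertions follow by density and unitarity. \qed

\subsection{End of proof of Theorem \ref{T2}}

Uniqueness of $\Phi$ follows from Theorem \ref{T3}. Let $\sigma=k^2/2$ and
\[
\psi^{\rm in}=\chi_-(x)(e^{ikx}+\rho e^{-ikx})e^{-i\sigma t}.
\]
Then $P\psi^{\rm in}=g(x)e^{-i\sigma t}$, with $g$ smooth and supported in $[-2,-1]$. Define
\[
\Phi=\psi^{\rm in}+i\int_{-\infty}^te^{-i\sigma s}\,\cU(t,s)g\,ds=\psi^{\rm in}+i\int_0^{2\pi}e^{-i\sigma s}u_s^\sigma\,ds ,
\]
where $u_s$ is the function $u$ of \S\ref{s:int} with initial value $g$ at time $s$. By \eqref{all} the first integral converges locally uniformly, so $P\Phi=0$.

The second expression shows that $\Phi$ has quasienergy $\sigma$. By Proposition \ref{Ploc}, it also shows that $\Phi-\Theta(-x)e^{ikx-i\sigma t}$ is outgoing. Lemma \ref{Lmer}(ii) gives smoothness in $t$, apart from the contribution of $u^0_\rn$. That contribution is
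\[
i\int_0^\infty\chi(\tau)e^{-i\sigma(t-\tau)}\,\cU_-(t,t-\tau)g\,d\tau,
\]
which is smooth. So $\Phi$ is the required Floquet solution.

By Duhamel's formula,
\[
\psi-\Phi=\cU(t,0)\bigl(\psi-\psi^{\rm in}\bigr)(\cdot,0)-i\sum_{j\ge1}e^{2\pi ij\sigma}\int_0^{2\pi}e^{-i\sigma s}\,\cU(t+2\pi j,s)g\,ds .
\]
The first term is $O(t^{-3/2})$ on $A$, by Theorem \ref{T1}. By \eqref{exp}, the second equals
\[
\sum_{\sigma_0}B_{\sigma_0}(x,t)\sum_{j\ge1}e^{2\pi ij(\sigma-\sigma_0)}(t+2\pi j)^{-3/2}+O(t^{-3/2}),
\]
with $B_{\sigma_0}$ bounded. The inner sum is always $O(t^{-1/2})$. If $\sigma-\sigma_0\notin\ZZ$, summation by parts shows that it is $O(t^{-3/2})$. \qed

\begin{thebibliography}{99}
\bibitem{CCJL} O. Costin, R. Costin, I. Jauslin, J. L. Lebowitz, \emph{Non-perturbative solution of the 1d Schr\"odinger equation describing photoemission from a Sommerfeld model metal by an oscillating field}, Commun. Math. Phys. (2023), doi:10.1007/s00220-023-04771-0; arXiv:2209.07570.
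\bibitem{CCJL0} O. Costin, R. Costin, I. Jauslin, J. L. Lebowitz, \emph{Exact solution of the 1D time-dependent Schr\"odinger equation for the emission of quasi-free electrons from a flat metal surface by a laser}, arXiv:1911.00201.
\bibitem{CCLR} O. Costin, R. D. Costin, J. L. Lebowitz, A. Rokhlenko, \emph{Evolution of a model quantum system under time periodic forcing: conditions for complete ionization}, Commun. Math. Phys. 221 (2001); arXiv:math-ph/0011001.
\bibitem{CLS} O. Costin, J. L. Lebowitz, C. Stucchio, \emph{Ionization in a 1-dimensional dipole model}, Rev. Math. Phys. 20 (2008); arXiv:math-ph/0609069.
\bibitem{DZ} S. Dyatlov, M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, AMS, 2019.
\bibitem{FKS} F. H. M. Faisal, J. Z. Kami\'nski, E. Saczuk, Phys. Rev. A 72, 023412 (2005).
\bibitem{FN} R. H. Fowler, L. Nordheim, \emph{Electron emission in intense electric fields}, Proc. Roy. Soc. A 119 (1928).
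\bibitem{GJY} A. Galtbayar, A. Jensen, K. Yajima, \emph{Local time-decay of solutions to Schr\"odinger equations with time-periodic potentials}, J. Stat. Phys. 116 (2004).
\bibitem{Go} M. Goldberg, \emph{Transport in the one-dimensional Schr\"odinger equation}, Proc. Amer. Math. Soc. 135 (2007); arXiv:math/0606172.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{KR} R. Kress, G. F. Roach, \emph{Transmission problems for the Helmholtz equation}, J. Math. Phys. 19 (1978).
\bibitem{Po} C.-C. Poon, \emph{Unique continuation for parabolic equations}, Comm. Partial Differential Equations 21 (1996).
\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.
\bibitem{Wi} S. A. Williams, \emph{Analyticity of the boundary for Lipschitz domains without the Pompeiu property}, Indiana Univ. Math. J. 30 (1981).
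\end{thebibliography}
\end{document}
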